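\documentclass[10pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{uremark}{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Qsym}{\text{QSym}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\oF}{\overline{F}}
\newcommand{\Mx}{M_{13}}

\begin{document}

\title{Weak Image Decompositions of Indecomposable Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
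\maketitle

\begin{abstract}
Billera, Jia, and Reiner asked whether the base polytope of a matroid must be decomposable
when its quasisymmetric function is, modulo products, a sum of the functions of weak images.
Luoto proved that this is so in rank two.
The answer is shown to be negative in every rank $r \geq 3$.
Counterexamples, with all summands graphic, are constructed on $n$ elements for every $n \geq r+10$.
It follows that for $n \geq 19$ the answer is affirmative in rank $r$ exactly when $\min(r,n-r) \leq 2$.
\end{abstract}

\section{Introduction}

In this paper we answer Question 7.12 of Billera, Jia, and Reiner \cite{bjr} in the negative,
and we determine the ranks in which it has an affirmative answer.

The question concerns decompositions of the base polytope $Q(M)$ of a connected matroid
into smaller base polytopes, which arise in the work of Lafforgue \cite{lafforgue}.
In \cite{bjr}, a quasisymmetric function $F(M)$ is attached to each matroid,
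and its class $\oF(M)$ modulo products is shown to be additive over such decompositions.
So if $Q(M)$ is decomposable, then $\oF(M)$ is a sum of classes of connected weak images of $M$.
The question is whether the converse holds.
Luoto \cite[Theorem 6.2]{luoto} proved that it does in rank two, and hence in corank two.
To our knowledge no other nontrivial rank has been settled.

A counterexample must be an indecomposable matroid with proper connected weak images.
By a theorem of Lucas \cite{lucas}, no binary matroid has such weak images.
Kashiwabara \cite{kashiwabara} found an indecomposable matroid of rank three that does have one,
and this is the closest earlier result on the negative side.
For more on indecomposable matroids see Olarte, Panizzut, and Schr\"oter \cite{ops}
and Brandt and Speyer \cite{brandt-speyer}.
What the question requires in addition is a supply of weak images whose classes add up to exactly $\oF(M)$.

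We construct a matroid $\Mx$ of rank three on $13$ elements such that $Q(\Mx)$ is indecomposable,
while $\oF(\Mx)$ is a sum of $21$ classes of connected graphic weak images.
We begin with a matroid whose polytope has a decomposition with a mirror symmetry.
We then rearrange the lines on one side of the mirror.
This destroys every decomposition, but it changes neither $\oF$ nor the cells on the other side,
and those cells can stand in for their lost mirror images.
Because the symmetry fixes an element, the example extends to every rank $r \geq 3$ and corank $n-r \geq 10$.
Thus Luoto's theorem is best possible with respect to rank.
Together with duality, this settles the question for all pairs $(r,n)$
except the finitely many in which $r$ and $n-r$ both lie between $3$ and $9$.
None of the proofs uses a computer.

\bigskip

The paper has two parts.
The first (Sections \ref{sec:prelims}--\ref{sec:rank3}) treats rank three.
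Section \ref{sec:prelims} collects background and states the question precisely.
Section \ref{sec:whirls} constructs the symmetric decomposition.
Section \ref{sec:rank3} defines $\Mx$ and proves its two properties.
In the second part, Section \ref{sec:all-ranks} proves the main result, Theorem \ref{thm:main},
and Section \ref{sec:observations} discusses other invariants, repeated summands, and representability.

\section{Preliminaries}\label{sec:prelims}

In this section we fix notation and state the results that we use from the literature.
Our matroid terminology follows Oxley \cite{oxley}.

\subsection{Base polytopes and their decompositions}

For $S \subseteq E$ and $x \in \bR^E$, write $\chi_S$ for the indicator vector of $S$,
and put $x(S) = \sum_{i \in S} x_i$.
The \emph{base polytope} $Q(M)$ of a matroid $M$ of rank $r$ on $E$
is the convex hull of the vectors $\chi_B$ for $B \in \cB(M)$.
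The following facts are standard (see \cite{edmonds} and \cite[Section 7]{bjr}).
\begin{enumerate}
\item $Q(M)$ is defined by $x \geq 0$, $x(E) = r$, and $x(S) \leq \rk(S)$ for all flats $S$.
\item The dimension of $Q(M)$ is $|E|$ minus the number of components of $M$.
\item Every face of $Q(M)$ is a base polytope.
The face on which $x(S) = \rk(S)$ is $Q(M|S \oplus M/S)$.
\end{enumerate}

A \emph{decomposition} of $Q(M)$ is an expression $Q(M) = Q(M_1) \cup \cdots \cup Q(M_t)$
in which any two of the polytopes meet in a common, possibly empty, face.
We always discard repetitions and polytopes of smaller dimension.
The remaining polytopes, and also their matroids, are called \emph{cells}.
We say that $Q(M)$ is \emph{decomposable} if it has a decomposition with at least two cells.

A \emph{weak image} of $M$ is a matroid $N$ on $E$ with $\cB(N) \subseteq \cB(M)$.
It is \emph{proper} if $N \neq M$.
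If $M$ is connected, then every cell is a connected weak image of $M$.
Lucas \cite{lucas} proved that a connected binary matroid has no proper connected weak image,
so its polytope is indecomposable.

\begin{lemma} \label{lem:face}
Let $\Phi$ be an indecomposable face of $Q(M)$.
In any decomposition of $Q(M)$, some cell contains $\Phi$,
and so does every cell that meets the relative interior of $\Phi$.
\end{lemma}
\begin{proof}
The intersections of the cells with $\Phi$ form a decomposition of $\Phi$.
Hence $\Phi$ is a face of some cell $C$.
If a cell $C'$ meets the relative interior of $\Phi$, then so does the face $C \cap C'$ of $C$,
and this face must then contain $\Phi$.
\end{proof}

\subsection{Weak image decompositions}

The function $F(M) \in \Qsym$ is the sum of the monomials $\prod_{i \in E} x_{w(i)}$
over all positive integer weightings $w$ of $E$ for which $M$ has a unique base of minimum weight.
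Let $\frakm$ be the ideal of $\Qsym$ spanned by the elements of positive degree,
and let $\oF(M)$ be the class of $F(M)$ in $\Qsym/\frakm^2$.

Call a function $\varphi$, from the connected matroids of rank $r$ on $E$ to an abelian group,
\emph{additive} if $\varphi(M) = \sum_i \varphi(M_i)$ whenever the $M_i$ are the cells of a decomposition of $Q(M)$.
We need only two properties of $\oF$:
it is an isomorphism invariant, and it is additive \cite[Section 7]{bjr}.

For a connected matroid $M$, say that $\oF(M)$ is \emph{weak image decomposable} if
\[ \oF(M) = \oF(M_1) + \cdots + \oF(M_t) \]
for some $t \geq 2$ and some proper connected weak images $M_i$ of $M$.
(Connectedness excludes trivial examples, since $\oF$ vanishes on disconnected matroids.)
Question 7.12 of \cite{bjr} asks whether this condition forces $Q(M)$ to be decomposable.
In rank two the following stronger statement is known.

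\begin{theorem}[{Luoto \cite[Theorem 6.2]{luoto}}] \label{thm:luoto}
Let $M, M_1, \ldots, M_t$ be connected matroids of rank two on $n$ elements with $\oF(M) = \sum_i \oF(M_i)$.
Then $Q(M)$ has a decomposition whose cells are isomorphic to $M_1, \ldots, M_t$.
\end{theorem}

\section{A decomposition of the hypersimplex} \label{sec:whirls}

In this section $n \geq 5$, and the ground set $E = \{0,1,\ldots,n-1\}$ is cyclically ordered and identified with $\bZ/n\bZ$.
We decompose the hypersimplex $\Delta = Q(U_{3,n})$ into cells indexed by the set $\cZ$
of triples (three-element subsets of $E$) whose sum is divisible by $n$.

\subsection{Three matroids attached to a triple}

\begin{definition}
Let $B = \{k_1 < k_2 < k_3\}$ be a triple.
Let $A_j$ be the possibly empty \emph{arc} of elements strictly between $k_j$ and $k_{j+1}$ in the cyclic order,
with subscripts taken modulo $3$.
Form a graph from a triangle with edges $k_1,k_2,k_3$ by joining a fourth vertex
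to the common end of $k_j$ and $k_{j+1}$ with parallel edges labeled by $A_j$, for each $j$.
\begin{itemize}
\item $K_B$ is the cycle matroid of this graph.
\item $W_B$ is the relaxation of $K_B$ in which the circuit-hyperplane $B$ becomes a base.
\item $T_B$ is the matroid whose bases are the triples that meet $B$ in at least two elements.
\end{itemize}
\end{definition}

The matroid $T_B$ is a parallel extension of $U_{3,4}$, so it is connected, and it is a weak image of $W_B$.
If $B$ consists of three cyclically consecutive elements, then $W_B = T_B$.
Otherwise at most one arc is empty, and $K_B$ is connected.

By listing the flats, we see that $Q(W_B)$ is cut out of $\Delta$ by the inequalities
\[ x(A_j) \leq 1, \qquad x(A_{j-1} \cup \{k_j\} \cup A_j) \leq 2 \qquad (j = 1,2,3). \]
Equivalently,
\begin{equation} \label{eqn:whirl}
Q(W_B) = \{ x \in \Delta : x(I) \leq |B \cap I| + 1 \mbox{ for every cyclic interval } I \}.
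\end{equation}
We also have
\begin{equation} \label{eqn:split}
Q(K_B) = \{ x \in Q(W_B) : x(B) \leq 2 \}, \qquad Q(T_B) = \{ x \in \Delta : x(B) \geq 2 \}.
\end{equation}
So if $K_B$ is connected, then $K_B$ and $T_B$ are the cells of a decomposition of $Q(W_B)$.

\subsection{The decomposition}

\begin{proposition} \label{prop:whirls}
The matroids $W_B$, for $B \in \cZ$, are the cells of a decomposition of $\Delta$.
If $B$ and $B'$ are distinct members of $\cZ$, then $B'$ is not a base of $W_B$.
\end{proposition}
\begin{proof}
Each $Q(W_B)$ has full dimension because it contains $Q(T_B)$.
For $x \in \Delta$ let $s(x) \in \bR^E$ have coordinates $s_i = x_0 + \cdots + x_{i-1}$, so that $s_0 = 0$.
The complement of a cyclic interval is a cyclic interval.
Therefore \eqref{eqn:whirl} says that $x \in Q(W_B)$ if and only if
any two coordinates of $s(x) - s(\chi_B)$ differ by at most $1$.

We first show that the polytopes cover $\Delta$.
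It suffices to cover the dense set of points $x$ for which $x(I)$ is not an integer
for any nonempty proper cyclic interval $I$.
Cut $[0,3]$ at $s_1, \ldots, s_{n-1}$ into segments of lengths $x_0, \ldots, x_{n-1}$, all less than $1$.
The fractional parts of the cut points are distinct and nonzero.
For any other $u \in (0,1)$, let $B(u)$ be the triple indexing the segments that contain $u$, $u+1$, and $u+2$.
For every interval $I$, the number $|B(u) \cap I|$ differs from $x(I)$ by less than $1$,
so $x \in Q(W_{B(u)})$.
Each time $u$ passes one of the $n-1$ fractional parts, exactly one element of $B(u)$ increases by $1$.
Thus the sum of $B(u)$ takes $n$ consecutive values, and $B(u) \in \cZ$ for some $u$.

Now let $B \neq B'$ be in $\cZ$.
The coordinates of $s(\chi_B)$ add up to $3(n-1) - \sum_{k \in B} k$.
So we can subtract a constant integer vector from the nonconstant vector $s(\chi_{B'}) - s(\chi_B)$
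to obtain a nonzero integer vector $v$ with coordinate sum $0$.
Put $y = s(x) - s(\chi_B)$.
If $x \in Q(W_B)$, then all coordinates of $y$ lie in some interval $[u - \frac12, u + \frac12]$, and
\begin{equation} \label{eqn:voronoi}
\langle y, v \rangle = \sum_i (y_i - u) v_i \leq \frac12 \sum_i |v_i| \leq \frac12 \langle v, v \rangle .
\end{equation}
Symmetrically, $\langle y, v \rangle \geq \frac12 \langle v, v \rangle$ if $x \in Q(W_{B'})$.
Equality in \eqref{eqn:voronoi} forces $v_i \in \{0, \pm 1\}$ for all $i$,
and $y_i = u + v_i/2$ whenever $v_i \neq 0$.
In that case the coordinates of $y - v$ also lie in $[u - \frac12, u + \frac12]$, so $x \in Q(W_{B'})$.
Hence $Q(W_B) \cap Q(W_{B'})$ is the face of $Q(W_B)$ on which \eqref{eqn:voronoi} is an equality.
By symmetry it is also a face of $Q(W_{B'})$.
Finally, $x = \chi_{B'}$ gives $\langle y, v \rangle = \langle v, v \rangle$, which violates \eqref{eqn:voronoi}.
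\end{proof}

\begin{uremark}
The ingredients here are classical.
In the coordinates $s$, the cells are restrictions of Voronoi cells of the root lattice $A_{n-1}$ \cite{conway-sloane},
and the triples $B(u)$ are those of Madow's systematic sampling \cite{madow}.
The family $\cZ$ is the constant weight code of Graham and Sloane \cite{graham-sloane}.
\end{uremark}

We also need a well-known second kind of decomposition; see for example \cite{ferroni-schroter}.
Let $\cL$ be a family of triples, any two of which share at most one element.
Then the triples not in $\cL$ are the bases of a simple matroid $M(\cL)$.

\begin{lemma} \label{lem:corners}
If $M(\cL)$ is connected, then $M(\cL)$ and the matroids $T_L$, for $L \in \cL$,
are the cells of a decomposition of $\Delta$.
\end{lemma}
\begin{proof}
The polytope $Q(M(\cL))$ is cut out of $\Delta$ by the inequalities $x(L) \leq 2$, so the polytopes cover $\Delta$.
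For $L \neq L'$ we have $x(L) + x(L') \leq x(E) + x(L \cap L') \leq 4$, and hence $x(L') \leq 2$ on $Q(T_L)$.
It follows that $Q(T_L)$ meets each of the other polytopes in a common face.
\end{proof}

\section{A matroid of rank three} \label{sec:rank3}

In this section $n = 13$.
We write $a,b,c,d,e,f$ for $12,11,10,9,8,7$, which are the negatives of $1,2,3,4,5,6$,
and we write triples without commas.
The set $\cZ$ has $22$ members.
It is the disjoint union of $\cZ_0$, $\cZ_+$, and $-\cZ_+$, where
\begin{align*}
\cZ_0 &= \{01a,\ 02b,\ 03c,\ 04d,\ 05e,\ 06f\}, \\
\cZ_+ &= \{12c,\ 13d,\ 14e,\ 15f,\ 23e,\ 24f,\ 256,\ 346\}.
\end{align*}
We replace the eight triples of $-\cZ_+$ by the eight triples of
\[ \cR = \{4ab,\ 5ad,\ 5bc,\ 6ac,\ 6be,\ aef,\ bdf,\ cde\}. \]

\begin{definition}
Let $\cL = \cZ_0 \cup \cZ_+ \cup \cR$, and let $\Mx = M(\cL)$.
\end{definition}

By inspection, no pair of elements lies in two members of $\cL$.
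The twelve pairs that lie in no member are the edges of a graph $\Lambda$,
which is the union of the two cycles
\begin{equation} \label{eqn:leave}
(3,5,4,c,f) \quad \mbox{and} \quad (3,a,2,d,6,1,b).
\end{equation}
The matroid $\Mx$ is connected, since a disconnected simple matroid of rank three has a coloop.

\subsection{A weak image decomposition}

Let $\cZ_0' = \cZ_0 - \{01a\}$.
The triple $01a$ is the only member of $\cZ$ whose elements are cyclically consecutive.

\begin{lemma} \label{lem:weak-images}
For $B \in \cZ_0' \cup \cZ_+$, the matroid $K_B$ is a proper connected weak image of $\Mx$.
\end{lemma}
\begin{proof}
The matroid $K_B$ is connected, and it differs from $\Mx$ because it is not simple.
We must show that no $H \in \cL$ is a base of $K_B$.
This is clear for $H = B$, and for the other $H \in \cZ$ it follows from Proposition \ref{prop:whirls}.

Let $H = \{h_1 < h_2 < h_3\} \in \cR$ and $B = \{k_1 < k_2 < k_3\}$.
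As integers, these satisfy $h_1 + h_2 \geq 14$ and $k_1 + k_2 + k_3 = 13$.
Suppose that $\chi_H \in Q(W_B)$.
Applying \eqref{eqn:whirl} to the intervals $\{h_1, \ldots, 12\}$ and $\{h_2, \ldots, 12\}$
gives $k_2 \geq h_1$ and $k_3 \geq h_2$.
Then $k_2 + k_3 \geq 14$, a contradiction.
\end{proof}

\begin{proposition} \label{prop:identity}
Let $\varphi$ be an additive function on the connected matroids of rank three on $E$,
and suppose that $\varphi$ is invariant under the permutations of $E$ that fix $0$.
Then
\begin{equation} \label{eqn:identity}
\varphi(\Mx) = \sum_{B \in \cZ_0'} \varphi(K_B) + 2 \sum_{B \in \cZ_+} \varphi(K_B).
\end{equation}
\end{proposition}
\begin{proof}
We compute $\varphi(U_{3,13})$ in two ways.
The first uses Lemma \ref{lem:corners}.
The second uses Proposition \ref{prop:whirls}, Equation \eqref{eqn:split}, and $W_{01a} = T_{01a}$.
This gives
\[ \varphi(\Mx) + \sum_{L \in \cL} \varphi(T_L)
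   = \sum_{B \in \cZ - \{01a\}} \varphi(K_B) + \sum_{B \in \cZ} \varphi(T_B). \]
The value $\varphi(T_L)$ is the same for all triples $L$ that avoid $0$.
Each of $\cR$ and $-\cZ_+$ consists of eight such triples, so the terms $\varphi(T_L)$ cancel.
Negation modulo $13$ fixes $0$ and carries $K_B$ to $K_{-B}$, so $\varphi(K_{-B}) = \varphi(K_B)$.
\end{proof}

\subsection{Indecomposability}

We now prove the second property of $\Mx$.

\begin{theorem} \label{thm:indecomposable}
The polytope $Q(\Mx)$ is indecomposable.
\end{theorem}

The proof requires two lemmas.
Call a set $X \subseteq E$ \emph{closed} if it contains every member of $\cL$ that it meets in at least two elements.

\begin{lemma} \label{lem:closed}
The only closed set that contains a base of $\Mx$ is $E$.
\end{lemma}
\begin{proof}
Let $X$ be such a set, and suppose first that $0 \in X$.
Then $X$ is a union of at least two members of $\cZ_0$.
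Index these members by $1, \ldots, 6$.
Replacing $a, \ldots, f$ by $1, \ldots, 6$ in $\cZ_+ \cup \cR$ gives the index triples
\[ 235,\ 123,\ 124,\ 246,\ 256,\ 156,\ 145,\ 345,\ 346,\ 136,\ 134. \]
If two indices from one of these triples occur in $X$, then so does the third.
Every pair of indices lies in a listed triple, and consecutive triples share two indices.
Hence $X = E$.

Now suppose that $0 \notin X$.
Then $X$ has at most one element from each of the pairs $1a, 2b, \ldots, 6f$, so $|X| \leq 6$.
Every pair in $X$ is an edge of $\Lambda$ or lies in a member of $\cL$ contained in $X$.
By \eqref{eqn:leave}, $\Lambda$ has no cycle of length three or four.
So $X$ contains some $L \in \cL$, and $|X| \geq 4$.

If $|X| = 4$, then the fourth element is adjacent in $\Lambda$ to all of $L$.
But the only vertex of degree more than two is $3$, and its neighbors $5,a,b,f$ contain no member of $\cL$.
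If $|X| = 5$, then $X$ contains one or two members of $\cL$,
and the remaining pairs include a cycle of length three or four, respectively.

If $|X| = 6$, then $X$ contains one of $5,e$, one of $6,f$, and one of $3,c$.
So it contains one of $256$, $15f$, $6be$, $aef$.
The table shows triples that are then successively forced into $X$.
\[
\begin{array}{c|l|l}
      & 3 \in X & c \in X \\ \hline
 256  & 23e & 5bc \\
 15f  & 13d,\ 5ad & 12c,\ 5bc \\
 6be  & 23e & 5bc \\
 aef  & 23e,\ 24f,\ 14e & 6ac
\end{array}
\]
In every case $X$ contains an element together with its negative, a contradiction.
\end{proof}

The next lemma examines the cell on the other side of a facet.
Arguments of this kind are used by Kashiwabara \cite{kashiwabara}.

\begin{lemma} \label{lem:wall}
Let $N$ be a cell of a decomposition of $Q(\Mx)$.
Let $P$ be a parallel class of $N$ with $|P| \geq 2$ such that $N/P$ has three parallel classes $C_1, C_2, C_3$.
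Let $\Gamma_j$ be the graph on $P$ in which $p$ and $p'$ are adjacent if $\{p,p',z\} \in \cL$ for some $z \in C_j$.
Call two elements of $P$ \emph{tied} if they lie in the same component of $\Gamma_j$ for at least two values of $j$.
Then the tied pairs do not form a connected graph on $P$.
\end{lemma}
\begin{proof}
Both $N|P$ and $N/P$ are connected, so $x(P) = 1$ defines a facet of $Q(N)$.
Since $\Mx$ is simple, $Q(\Mx)$ has points with $x(P) > 1$.
The facet is therefore shared with a second cell $N'$, which lies in the halfspace $x(P) \geq 1$.
Put $S = E - P$.
Then $S$ has rank two in $N'$, and the two descriptions of the facet give
\[ N'|S \oplus N'/S = N/P \oplus N|P. \]
So $S$ is a line of $N'$, and its points are $C_1, C_2, C_3$.

Members of $\cL$ are dependent in $N'$.
Hence each component of $\Gamma_j$ lies on a line of $N'$ through $C_j$ other than $S$.
Two such lines with different values of $j$ are distinct, so tied elements are parallel in $N'$.
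If the tied pairs formed a connected graph, then $P$ would have rank one in $N'$.
As $S$ has rank two, $N'$ would be disconnected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indecomposable}]
Fix a decomposition of $Q(\Mx)$.
The four triples in $\{1,5,a,e\}$ are bases of $\Mx$, and they span a face that is a simplex.
By Lemma \ref{lem:face}, they are all bases of some cell $N$.
We show that $N = \Mx$.

The matroid $N$ is loopless, and the members of $\cL$ are collinear in it.
We regard $N$ as a configuration of points and lines.
We write $x \parallel y$ if $x$ and $y$ occupy the same point,
and otherwise we write $xy$ for the line through them.
Distinct lines share at most one point.

The points $1,5,a,e$ form a quadrangle, and $0$ and $f$ are two of its diagonal points.
So these six points are distinct, and they span seven distinct lines
\begin{equation} \label{eqn:seven}
01a, \quad 05e, \quad 15f, \quad aef, \quad 1e, \quad 5a, \quad 0f.
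\end{equation}
Each of these lines contains only those of the six points that appear in its name.
The element $4$ lies on $1e$, and we distinguish five cases according to its position.
In the first four cases, a pair of triples in parentheses names two distinct lines that locate the element in question.

\medskip\noindent
\emph{Case 1: $4 \parallel 1$.}
We obtain in turn
$d \parallel a$ $(04d, 5ad)$,
$b \parallel a$ $(4ab, bdf)$,
$2 \parallel 1$ $(02b, 24f)$,
$6 \parallel f$ $(06f, 256)$,
$3 \parallel 1$ $(13d, 23e)$, and
$c \parallel a$ $(03c, cde)$.
Apply Lemma \ref{lem:wall} with
\[ P = \{a,b,c,d\}, \quad C_1 = \{0,1,2,3,4\}, \quad C_2 = \{6,e,f\}, \quad C_3 = \{5\}. \]
The triples $6ac$, $cde$, $bdf$ make $\Gamma_2$ connected.
The triples $4ab$, $5ad$, $5bc$ then tie the pairs $ab$, $ad$, $bc$.
This contradicts the lemma.

\medskip\noindent
\emph{Case 2: $4 \parallel e$.}
We obtain
$d \parallel 5$ $(04d, 5ad)$,
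$b \parallel f$ $(4ab, bdf)$,
$2 \parallel f$ $(02b, 24f)$,
$3 \parallel f$ $(13d, 23e)$, and
$c \parallel f$ $(03c, 12c)$.
Now $cde$ makes $f,5,e$ collinear, a contradiction.

\medskip\noindent
\emph{Case 3: $4$ lies on $5a$.}
We obtain $d \parallel 4$ $(04d, 5ad)$ and $b \parallel 4$ $(4ab, bdf)$.
If $4$ were not on $0f$, we would get $2 \parallel 4$ $(02b, 24f)$ and $6 \parallel 4$ $(256, 6be)$, contrary to $06f$.
So $4$ lies on $0f$, and we obtain
$6 \parallel 4$ $(06f, 6be)$,
$2 \parallel 4$ $(02b, 256)$,
$c \parallel 4$ $(12c, 5bc)$, and
$3 \parallel 4$ $(03c, 13d)$.
Apply Lemma \ref{lem:wall} with
\[ P = \{2,3,4,6,b,c,d\}, \quad C_1 = \{0,f\}, \quad C_2 = \{1,e\}, \quad C_3 = \{5,a\}. \]
The following sets are connected:
\[
\begin{array}{lll}
\mbox{in } \Gamma_1: & \{2,4,b,d\} \mbox{ and } \{3,c\}, & \mbox{by } 02b,\ 24f,\ bdf,\ 03c; \\
\mbox{in } \Gamma_2: & \{2,3,c,d\} \mbox{ and } \{6,b\}, & \mbox{by } 12c,\ 23e,\ 13d,\ 6be; \\
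\mbox{in } \Gamma_3: & \{2,4,6,b,c\}, & \mbox{by } 4ab,\ 5bc,\ 6ac,\ 256.
\end{array}
\]
So the pairs $24$, $2b$, $2c$, $2d$, $3c$, $6b$ are tied, which contradicts the lemma.

\medskip\noindent
\emph{Case 4: $4$ lies on $0f$ but not on $5a$.}
By $04d$ and $5ad$, the element $d$ is the common point of $0f$ and $5a$.
It is distinct from $4$ and $f$, and it is not on $1e$.
We obtain
$b \parallel 4$ $(4ab, bdf)$,
$6 \parallel 4$ $(06f, 6be)$,
$2 \parallel 4$ $(02b, 256)$,
$3 \parallel 1$ $(13d, 23e)$, and
$c \parallel 1$ $(03c, 12c)$.
Now $cde$ puts $d$ on $1e$, a contradiction.

\medskip\noindent
\emph{Case 5: $4$ lies on no line of \eqref{eqn:seven} other than $1e$.}
Then $4$ is a seventh point.
We show that $d, b, 2, 6, 3, c$ in turn are new points.
For each of them, we check that every earlier point misses some line through it.

\emph{The element $d$} lies on $5a$ and $04$.
The line $5a$ misses $0,1,e,f,4$, and the line $04$ misses $5,a$.
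So $d$ is new, and $4d = 04$.
This line contains neither $1$ nor $f$, so $d$ is not on $1e$ or $0f$.
Thus $d$ lies on no line of \eqref{eqn:seven} other than $5a$.

\emph{The element $b$} lies on $4a$ and $df$.
The line $4a$ misses $0,1,5,d,e,f$, because $4$ is not on $01a$, $5a$, or $aef$.
The line $df$ misses $a$, and it misses $4$ because $f \notin 4d$.

\emph{The element $2$} lies on $4f$ and $0b$.
The line $4f$ misses $0,1,5,a,e$, because $4$ is not on $0f$, $15f$, or $aef$.
It misses $d$ and $b$ because $4 \notin df = bf$.
The line $0b$ misses $4$ and $f$, because $0$ is on neither $4b = 4a$ nor $bf = df$.

\emph{The element $6$} lies on $0f$ and $25$.
The line $0f$ misses $1,5,a,e,4,d$.
It misses $b$ and $2$, because $0$ is on neither $bf = df$ nor $2f = 4f$.
The line $25$ misses $f$ because $5 \notin 4f$.
Suppose that $6 \parallel 0$.
Then $2$ lies on $05e$, so $23e$ and $346$ give $3 \parallel 0$.
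Now $13d$ puts $d$ on $01a$, a contradiction.
So $6$ is new.
It follows that $6$ is not on $05e$, and by $256$ neither is $2$.

\emph{The element $3$} lies on $1d$, $2e$, and $46$.
The line $1d$ misses $0,a,5,f,e,4$, because $d$ is not on $01a$, $15f$, or $1e$.
The line $2e$ misses $1$, since otherwise $24 = 1e$ would contain $f$.
It misses $6$, since otherwise it would contain $5$ and equal $05e$.
The line $46$ contains neither $0$ nor $f$, so it differs from $4d$ and $24$, and it misses $d$ and $2$.
It misses $b$, since otherwise it would contain $a$ and $e$, by $4ab$ and $6be$.

\emph{The element $c$} lies on $de$, $12$, $03$, and $5b$.
The line $de$ misses $0,5,a,f,1,4$, because $d$ is not on $05e$, $aef$, or $1e$.
It misses $b$ and $3$, because $e$ is on neither $bd = df$ nor $3d = 1d$.
The line $12$ misses $e$ because $1 \notin 2e$.
The line $03$ misses $6$ because $0 \notin 36 = 46$.
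The line $5b$ misses $d$ because $5 \notin bd = df$.
It misses $2$, since otherwise it would contain $0$, and $2$ would lie on $05e$.

\medskip
We conclude that $N$ is simple.
Every line of $N$ is therefore a closed set different from $E$.
By Lemma \ref{lem:closed}, no such line contains a base of $\Mx$.
Hence $N = \Mx$, and the decomposition has only one cell.
\end{proof}

\section{Results for arbitrary rank} \label{sec:all-ranks}

In this section we extend the example to all larger ranks and coranks.

\begin{theorem} \label{thm:main}
Suppose that $\min(r,n-r) \geq 3$ and $\max(r,n-r) \geq 10$.
Then there is a connected matroid $M$ of rank $r$ on $n$ elements such that $Q(M)$ is indecomposable, and yet
\[ \oF(M) = \oF(M_1) + \cdots + \oF(M_{21}) \]
for some proper connected graphic weak images $M_1, \ldots, M_{21}$ of $M$.
\end{theorem}

We first recall the $2$-sum \cite[Section 7.1]{oxley}.
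Let $N_1$ and $N_2$ be connected matroids of ranks $r_1$ and $r_2$, on sets $E_1$ and $E_2$
that have at least two elements each and share only the element $0$.
The bases of $N_1 \oplus_2 N_2$ are the sets $(B_1 \cup B_2) - \{0\}$,
where $B_i \in \cB(N_i)$ and exactly one of $B_1, B_2$ contains $0$.
This is a connected matroid of rank $r_1 + r_2 - 1$ on $|E_1| + |E_2| - 2$ elements.
If $N_2 = U_{1,2}$, it is a copy of $N_1$.

For polytopes $Q_i \subseteq Q(N_i)$, put
\[ Q_1 * Q_2 = \{ (x,y) \in Q_1 \times Q_2 : x_0 + y_0 = 1 \}. \]
The coordinates $x_0$ and $y_0$ are determined by the others,
and deleting them identifies $Q(N_1) * Q(N_2)$ with $Q(N_1 \oplus_2 N_2)$.
Indeed, write $x$ and $y$ as convex combinations of bases.
The total weight of the bases of $N_1$ that contain $0$ equals that of the bases of $N_2$ that avoid $0$,
and vice versa, so the two combinations can be paired off.

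\begin{lemma} \label{lem:2sum-additive}
Fix $N_2$. Then the functions $N \mapsto \oF(N \oplus_2 N_2)$ and $N \mapsto \oF((N \oplus_2 N_2)^*)$
are additive, and they are invariant under the permutations of $E_1$ that fix $0$.
\end{lemma}
\begin{proof}
Invariance is clear.
The projection $Q(N) * Q(N_2) \to Q(N)$ is linear and onto, so the preimage of a face is a face.
Hence the preimages of the cells of a decomposition of $Q(N)$ form a decomposition of $Q(N \oplus_2 N_2)$.
Its cells are the $2$-sums of the original cells with $N_2$.
Duality acts on polytopes by $x \mapsto (1,\ldots,1) - x$, so it also preserves decompositions.
Now apply the additivity of $\oF$.
\end{proof}

\begin{lemma} \label{lem:2sum-indecomposable}
If $Q(N_1)$ and $Q(N_2)$ are indecomposable, then so is $Q(N_1 \oplus_2 N_2)$.
\end{lemma}
\begin{proof}
We may assume that $|E_1|, |E_2| \geq 3$.
For $i = 1,2$, choose an edge $\varepsilon_i$ of $Q(N_i)$ on which the coordinate indexed by $0$ is not constant.
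Then $Q(N_1) * \varepsilon_2$ and $\varepsilon_1 * Q(N_2)$ are faces of $Q(N_1 \oplus_2 N_2)$.
They are the polytopes of copies of $N_1$ and $N_2$ with loops and coloops added, so they are indecomposable.

Fix a decomposition.
By Lemma \ref{lem:face}, some cell $N$ contains the first of these faces.
The set $E_i - \{0\}$ has rank at most $r_i$ in $N$, and $N$ is connected of rank $r_1 + r_2 - 1$.
So both bounds are attained, and the two sets form an exact $2$-separation of $N$.
By \cite[Theorem 8.3.1]{oxley}, it follows that $N = N_1' \oplus_2 N_2'$,
where $N_i'$ is a connected matroid of rank $r_i$ on $E_i$.
Projecting to the two factors shows that $Q(N_i') \subseteq Q(N_i)$ and that $N_1' = N_1$.

So $Q(N)$ contains $\varepsilon_1 * Q(N_2')$.
This polytope has the same dimension as $\varepsilon_1 * Q(N_2)$, and it therefore meets the relative interior of that face.
By Lemma \ref{lem:face}, $Q(N)$ contains the whole face.
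Hence $N_2' = N_2$, and $N = N_1 \oplus_2 N_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $n - r \geq 10$.
Take a cycle with $r-1$ edges, and replace one edge by $n-r-9$ parallel edges.
Label any one edge $0$, and let $G$ be the cycle matroid of this graph.
Then $G$ is connected and binary, of rank $r-2$ on $n-11$ elements.
So $M = \Mx \oplus_2 G$ is connected of rank $r$ on $n$ elements.
By Theorem \ref{thm:indecomposable} and Lemma \ref{lem:2sum-indecomposable}, $Q(M)$ is indecomposable.
By Proposition \ref{prop:identity} and Lemma \ref{lem:2sum-additive},
\[ \oF(M) = \sum_{B \in \cZ_0'} \oF(K_B \oplus_2 G) + 2 \sum_{B \in \cZ_+} \oF(K_B \oplus_2 G). \]
There are $5 + 2 \cdot 8 = 21$ summands.
By Lemma \ref{lem:weak-images}, each $K_B \oplus_2 G$ is a proper connected weak image of $M$.
It is the cycle matroid of a planar graph, since $K_B$ and $G$ are.

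If instead $r \geq 10$, carry out this construction in rank $n-r$ and take duals,
using the second function of Lemma \ref{lem:2sum-additive}.
The summands remain graphic because the graphs are planar.
\end{proof}

\begin{corollary} \label{cor:classification}
Let $0 < r < n$ and $\max(r,n-r) \geq 10$, as is always the case when $n \geq 19$.
Then the following are equivalent.
\begin{enumerate}
\item For every connected matroid $M$ of rank $r$ on $n$ elements,
$Q(M)$ is decomposable whenever $\oF(M)$ is weak image decomposable.
\item $\min(r,n-r) \leq 2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} shows that the first statement implies the second.
For the converse, in rank or corank one there is only one connected matroid, so it has no proper connected weak image.
Rank two is Theorem \ref{thm:luoto}, and corank two follows from it by duality, as noted in \cite[Section 6.1]{luoto}.
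\end{proof}

\section{Additional observations} \label{sec:observations}

In this section we consider some natural ways of modifying the question, and we note what remains open.

\subsection{Other invariants}

The proof of Theorem \ref{thm:main} uses only that $\oF$ is an additive isomorphism invariant.
So the same identity holds for every such invariant at once.
Examples are the volume, the beta invariant, and the class modulo products of Derksen's invariant $\mathcal{G}$ \cite{derksen},
which is universal among valuative invariants \cite{derksen-fink}.
Replacing $F$ by a finer valuative invariant therefore does not change the answer.

The beta invariant gives a check on \eqref{eqn:identity}.
The left side is $\binom{11}{2} - 22 = 33$.
On the right, twelve summands are parallel extensions of $M(K_4)$ and contribute $2$ each.
The other nine are series-parallel and contribute $1$ each.

\subsection{Repeated summands}

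Eight of the weak images in Theorem \ref{thm:main} are used twice.
Forbidding repetition does not change the answer either.
The matroid $M = \Mx \oplus_2 \Mx$ has rank five, and $Q(M)$ is indecomposable by Lemma \ref{lem:2sum-indecomposable}.
Proposition \ref{prop:identity} and the symmetry of the $2$-sum give
\[ \oF(M) = \sum_{B \in \cZ_0' \cup \cZ_+} \oF(K_B \oplus_2 \Mx) + \sum_{B \in \cZ_+} \oF(\Mx \oplus_2 K_B), \]
and here the $21$ weak images are pairwise distinct.

\subsection{Representable matroids}

The matroid $\Mx$ is not representable over any field.
Given a representation, put $06f$ at infinity and take $5 = (0,0)$, $1 = (1,0)$, $e = (0,1)$, $a = (1,1)$.
Then $4 = (t,1-t)$, $d = (t,t)$, $2 = (s,1-t)$, and $b = (s,t)$ for some $s \neq 0$ and $t \neq 0,1$.
The triples $256$ and $6be$ force characteristic two, and $4ab$ gives $s = 1 + t + t^{-1}$.
The triples $12c$ and $5bc$ give $c = (st,t^2)$.
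Then $cde$ gives $s = 1 + t$, a contradiction.

Over $\bQ$, known results already exclude a counterexample.
Binary matroids are covered by the theorem of Lucas.
For a nonbinary matroid represented over $\bQ$, the $2$-adic valuations of the maximal minors
induce a decomposition of the base polytope \cite{dress-wenzel, speyer}.
This decomposition is nontrivial on the face given by a $U_{2,4}$ minor,
because the three terms of a Pl\"ucker relation cannot all have the same $2$-adic valuation.
We do not know whether there is a counterexample that is representable over some other field.

\subsection{Small ground sets}

We have not decided the question when $r$ and $n-r$ both lie between $3$ and $9$.
In particular, we do not claim that $\Mx$ is a smallest counterexample.

\end{document}
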